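\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Eo}{\mathbf E^{\circ}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\uZ}{\underline Z}
\newcommand{\uD}{\underline D}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Binary branching processes with Moran type interactions\\ and unbounded rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

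\begin{abstract}
Cox, Horton and Villemonais introduced a binary branching particle system in which deaths may trigger resampling and births may trigger selection. For bounded branching rates they proved a many-to-one formula and an $L^2$ error bound of order $N^{-1/2}$. They conjectured that both extend to unbounded rates, and left the central limit theorem open. We prove the extension, for every interaction rule and with no non-explosion hypothesis, under moment conditions on the total progeny of the process without interactions: a first moment for the formula and a second moment for the rate. Counterexamples show that the conjecture fails without such conditions and that the second moment cannot be lowered. We also find the necessary and sufficient condition for the error to be of order $N^{-1/2}$ in probability under every rule, and we prove a central limit theorem under that condition.
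\end{abstract}

\section{Introduction}

A Feynman--Kac semigroup can be simulated by a branching process, whose particles are independent but whose size is uncontrolled. It can also be simulated by a system of Moran type, whose size is fixed at the price of interactions \cite{DM,V}. The binary branching model with Moran interactions (BBMMI) of Cox, Horton and Villemonais \cite{CHV} contains both. Its particles move, branch at rate $b$ and die at rate $\kappa$ or at a boundary. A rule then decides whether a birth is offset by removing a uniformly chosen particle, and whether a death is offset by duplicating one.

Let $Q$ be the Feynman--Kac semigroup with potential $b-\kappa$, and let $m_t$ be the occupation measure of a system started from $N$ particles. Write $\eta^N_T$ and $\eta_T$ for the normalisations of $m_T$ and $m_0Q_T$. Theorem~2.6 of \cite{CHV} says that, if $b$ is bounded and the system does not explode, then a weighted version of $m_T$ has mean $m_0Q_T$, and
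\begin{equation}\label{old}
\|\eta^N_T(f)-\eta_T(f)\|_2\le Ce^{c\|b\|_\infty T}\,\frac{\|f\|_\infty}{m_0Q_T\one}\,\sqrt N .
\end{equation}
On the basis of simulations, the authors conjecture that these results remain true for unbounded $b$. They also ask whether a central limit theorem holds.

We answer both questions. The relevant quantity is the total number $\xi$ of individuals that live before time $T$ in one family of the process \emph{without} interactions.
\begin{itemize}
\item If $\xi$ is integrable, the many-to-one formula holds for every rule. So does a version of \eqref{old} in which $\|b\|_\infty T$ is replaced by $\int_0^T\eta_t(b)\dd t$ (Theorem~\ref{thm:main}). It gives consistency, and the rate $N^{-1/2}$ when $\xi\in L^2$. For bounded $b$ it replaces the factor $\sqrt N/m_0Q_T\one$ in \eqref{old} by $(m_0Q_T\one)^{-1/2}$.
\item The error is of order $N^{-1/2}$ in probability under every rule if and only if $\xi$ is integrable and the size of the family at time $T$ is square integrable. Under this condition a central limit theorem holds whenever the weights converge (Theorem~\ref{thm:clt}). If $\xi\in L^2$, its variance is the exact asymptotic constant in the $L^2$ bound.
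\item The conjecture is false if one only assumes that $Q$ is bounded and the system does not explode. No moment of $\xi$ of order less than two guarantees the $L^2$ rate.
\end{itemize}

The closest earlier work besides \cite{CHV} is its sequel \cite{CHV2}, which obtains bounds that are linear or uniform in $T$ under stability assumptions on $Q$, again for bounded $b$. For long-time results on systems of fixed size, see \cite{AGJ,CCJS,CC}. We work on a fixed time interval, and our results do not replace these. In the Fleming--Viot case ($b=0$, fixed size), the many-to-one formula and the $L^2$ bound are due to Villemonais \cite{V}. The central limit theorem in that case is due to C\'erou, Delyon, Guyader and Rousset \cite{CDGR}, under regularity and non-explosion assumptions. Unbounded weights have been treated for particle filters in discrete time \cite{DoM,MS}, where the number of resampling rounds is fixed in advance.

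The argument of \cite{CHV} rests on moment bounds for the weights, and this is where $\|b\|_\infty$ enters. We keep the basic martingale of \cite{CHV,V}, but avoid those moments. We cap the weights and compare the capped system with the non-interacting one by switching on the interactions one at a time, as in Lindeberg's replacement method \cite{L}. The comparison itself then shows that the cap is rarely reached.

Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:app} contains applications and the counterexamples. The two theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\section{Main results}\label{sec:main}

\subsection{Description of the model}

Let $X$ be a progressively measurable Markov process on a measurable space $E\cup\partial$, absorbed in $\partial$ at time $\tau_\partial$. Let $b,\kappa:E\to[0,\infty)$ be measurable, and set
\[
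Q_tf(x)=\mathbf E_x\Big[f(X_t)\,e^{\int_0^t(b-\kappa)(X_s)\dd s}\,\one_{t<\tau_\partial}\Big].
\]
The following assumption is in force throughout. For bounded rates it is Assumption~1 of \cite{CHV}.

\medskip\noindent\textbf{Assumption 1.} For all $x\in E$ and $t\ge0$, we have $\mathbf P_x(\tau_\partial=t)=0$ and $\mathbf P_x(\tau_\partial>t)>0$, and $\int_0^t(b+\kappa)(X_s)\dd s<\infty$ holds $\mathbf P_x$-a.s.\ on $\{t<\tau_\partial\}$.

\medskip\noindent\textbf{Evolution of the BBMMI.} We start from $N\ge2$ particles with independent, for instance deterministic, positions, and from weights $\Pi^A_0=\Pi^B_0=1$. The particles move as independent copies of $X$. Particle $i$ branches at rate $b^i\ge0$, and dies at rate $\kappa^i\ge0$ or on reaching $\partial$. These rates may depend on the configuration, subject to
\begin{equation}\label{balance}
b^i-\kappa^i=b(X^i)-\kappa(X^i),\qquad b^i\le b(X^i).
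\end{equation}
Suppose that $n$ particles are present just before an event.
\begin{itemize}
\item If $i$ branches, a copy of it is added. With probability $q^i$ a \emph{selection} follows: one of the $n+1$ particles, chosen uniformly, is removed, and $\Pi^B$ is multiplied by $(n+1)/n$.
\item If $i$ dies, it is removed. With probability $p^i$ (zero if $n=1$) a \emph{resampling} follows: one of the $n-1$ others, chosen uniformly, is duplicated, and $\Pi^A$ is multiplied by $(n-1)/n$.
\end{itemize}
All particles then start afresh from their current positions, as in the construction of \cite{CHV}. We call $(b^i,\kappa^i,p^i,q^i)$ the \emph{rule}, and we allow $p^i$ and $q^i$ to depend on the whole past. The rule is \emph{standard} if $b^i=b(X^i)$. If events accumulate at a finite time $\tau_\infty$, the system is declared empty from then on.

Let $m_t$ be the sum of the Dirac masses at the particles, and put
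\[
N_t=m_t(\one),\quad \Pi_t=\Pi^A_t\Pi^B_t,\quad \gamma^N_t=\Pi_tm_t,\quad Z^N_t=\Pi_tN_t,\quad \eta^N_t=m_t/N_t .
\]
The last three are zero when the system is empty. Their deterministic counterparts are
\[
\gamma_0=\E m_0,\qquad \gamma_t=\gamma_0Q_t,\qquad Z_t=\gamma_t(\one),\qquad \eta_t=\gamma_t/Z_t .
\]

The inequality in \eqref{balance} is a normalisation, since adding the same function to $b$ and $\kappa$ does not change $Q$. The bound \eqref{old} is to be read in the same way, as its proof bounds each $b^i$ by $\|b\|_\infty$.

\medskip\noindent\textbf{The free process.} The standard rule with $p^i=q^i=0$ gives a superposition of independent families of a branching Markov process, which we call \emph{free}. We construct a family on its genealogical tree, so that it makes sense even if it explodes. Let $m^\circ_t$ be its occupation measure, $N^\circ_t$ its size and $\beta_t$ its number of births up to time $t$. We write $\Eo_{s,x}$ for a family started from $x$ at time $s$, and $\Eo_\nu=\int\nu(\mathrm dx)\Eo_{0,x}$. We use the classical moment formulae (see \cite{HR})
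\begin{gather}
\Eo_\nu m^\circ_t(f)=\nu Q_tf,\qquad \Eo_\nu\beta_t=\int_0^t\nu Q_sb\dd s,\label{m1}\\
\Eo_\nu[m^\circ_t(f)^2]=\nu Q_t(f^2)+2\int_0^t\nu Q_s\big(b\,(Q_{t-s}f)^2\big)\dd s.\label{m2}
\end{gather}
For $f\ge0$ they need no bound on the rates. One obtains \eqref{m1} by summing over generations, and \eqref{m2} by summing over the branch points at which pairs of particles separate. They extend to signed $f$ when they are finite for $|f|$.

\subsection{$L^2$ bounds for the empirical distribution}

Fix $T>0$ and let $\xi=1+\beta_T$ be the total progeny of a free family. Our first condition is
\begin{equation}\label{M1}
\int_0^T\gamma_t(b)\dd t<\infty,\qquad\text{that is,}\qquad \Eo_{\gamma_0}\xi<\infty. \tag{M1}
\end{equation}
The mass $Z_t$ equals $N$, plus the mean number of free births, minus the mean number of free deaths, and no death occurs at a fixed time. Under \eqref{M1}, $Z$ is therefore continuous and positive, and
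\[
Z_t=Ne^{\Lambda_t-K_t},\qquad \Lambda_t:=\int_0^t\eta_s(b)\dd s,
\]
where $K$ is continuous and nondecreasing. Put $\uZ_t=\min_{s\le t}Z_s$, and define a discounted total progeny by
\[
\zeta=N^\circ_T+\sum_{\text{death times }d\le T}\uZ_T/\uZ_d\ \le\ \xi .
\]

\begin{thm}\label{thm:main}
Assume \eqref{M1}. For every rule and every bounded measurable $f:E\to\mathbb R$,
\begin{equation}\label{m21}
\E\big[\Pi^A_T\Pi^B_T\,m_T(f)\one_{T<\tau_\infty}\big]=\gamma_0Q_Tf .
\end{equation}
Moreover, with a universal constant $C$,
\begin{equation}\label{new}
\|\eta^N_T(f)-\eta_T(f)\|_2\le C(1+\Lambda_T)^3e^{\Lambda_T/2}\,\frac{\|f\|_\infty}{\uZ_T}\,\Big(\Eo_{\gamma_0}\big[\zeta(\zeta\wedge N)\big]\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
The following hold uniformly over all rules and all $f$ with $\|f\|_\infty\le1$.
\begin{enumerate}
\item[(a)] Let $\gamma_0=N\mu$ with $\mu$ fixed. The $L^2$ error tends to $0$ if $\Eo_\mu\xi<\infty$. It is $O(N^{(1-r)/2})$ if $\Eo_\mu\xi^r<\infty$ for some $r\in(1,2]$.
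\item[(b)] If $b$ is bounded, the $L^2$ error is at most $Ce^{3\|b\|_\infty T}(\gamma_0Q_T\one)^{-1/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from dominated convergence and from $\xi(\xi\wedge N)\le\xi^rN^{2-r}$.

For (b), write $\bar b=\|b\|_\infty$, $\omega_t=\uZ_T/\uZ_t$ and $\xi_t=N^\circ_t+\beta_T-\beta_t$, so that $\zeta=\omega_0\xi_0+\int_0^T\xi_t\dd\omega_t$. We have $Z_t\le e^{\bar bt}\uZ_t$, and \eqref{m2} gives $\Eo_{\gamma_0}(N^\circ_t)^2\le2e^{\bar bt}Z_t$. Comparison with a Yule process on $[t,T]$ then gives $\Eo_{\gamma_0}\xi_t^2\le4e^{2\bar bT}\uZ_T/\omega_t$. By Minkowski's inequality, $\Eo_{\gamma_0}\zeta^2\le16e^{2\bar bT}\uZ_T$. Insert this and $\Lambda_T\le\bar bT$ in \eqref{new}.
\end{proof}

Since $\gamma_0Q_T\one\le Ne^{\|b\|_\infty T}$, part (b) implies \eqref{old}.

\subsection{Fluctuations of the empirical distribution}

We now take i.i.d.\ initial positions with a law $\mu$ such that $\mu Q_T\one<\infty$, and let $N\to\infty$. The rules are standard and may depend on $N$. Write $\mu_t=\mu Q_t$. Our second condition is
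\begin{equation}\label{M2}
\int_0^T\mu_t\Big(b\,\big[1+(Q_{T-t}\one)^2\big]\Big)\dd t<\infty. \tag{M2}
\end{equation}
By \eqref{m1} and \eqref{m2}, it says that $\Eo_\mu\xi<\infty$ and $\Eo_\mu(N^\circ_T)^2<\infty$.

A converse statement needs enough test functions, since $E$ could be a single point. We therefore define the \emph{marked model} on $E\times\{-1,1\}$ by giving each initial particle an independent uniform sign, which is inherited and affects neither $X$ nor $b,\kappa$. Marking does not change \eqref{M2}.

\begin{thm}\label{thm:clt}
\begin{enumerate}
\item[(i)] Condition \eqref{M2} holds if and only if, in the marked model, $\sqrt N(\eta^N_T(f)-\eta_T(f))$ is tight for every sequence of rules and every bounded measurable $f$.
\item[(ii)] Assume \eqref{M2}. Suppose that there are deterministic functions $a$ and $h$ such that
\begin{equation}\label{W}
\Pi^A_t\to e^{-a_t}\quad\text{and}\quad\Pi^B_t\to e^{h_t}\quad\text{in probability, for each }t\le T.
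\end{equation}
Let $f$ be bounded and measurable, and put $w=e^{h-a}$ and $u_t=Q_{T-t}(f-\eta_T(f))$. Then $\sqrt N(\eta^N_T(f)-\eta_T(f))$ converges in law to $\mathcal N(0,\sigma^2)$, where
\begin{equation}\label{var}
\mu_T(\one)^2\sigma^2=w_T\,\mu_T(u_T^2)+2\int_0^Tw_t\,\mu_t(bu_t^2)\dd t+2\int_0^Tw_t\,\mu_t(u_t^2)\dd a_t .
\end{equation}
\item[(iii)] If $\Eo_\mu\xi^r<\infty$ for some $r\ge2$, then $\|\eta^N_T(f)-\eta_T(f)\|_r=O(\|f\|_\infty N^{-1/2})$ uniformly over the rules. If \eqref{W} also holds, then $\sqrt N\,\|\eta^N_T(f)-\eta_T(f)\|_2\to\sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
Some hypothesis like \eqref{W} is needed, because the rule may change with $N$. We verify it for the $N_{min}$--$N_{max}$ model in Section~\ref{sec:minmax}. In the Fleming--Viot case $w_t=e^{-a_t}=\mu_t(\one)$, and \eqref{var} is the variance found in \cite{CDGR}.
\end{rem}

\begin{rem}
The exponent in the factor $e^{\Lambda_T/2}$ of \eqref{new} is optimal. Take motionless particles on $\{-1,1\}$, with $\mu$ uniform, $f(x)=x$, $b=\kappa=1$, $p^i=0$ and $q^i=1$. Then $Z\equiv N$, $\Lambda_T=T$ and $\Eo_\mu\xi^2$ grows polynomially in $T$. On the other hand $a=0$ and $w_t=e^t$ by Proposition~\ref{prop:minmax}, so $\sigma^2=3e^T-2$. The power $-1/2$ in Corollary~\ref{cor}(b) is optimal too, since $\sigma^2=\mathrm{Var}_{\eta_T}(f)/\mu_T(\one)$ for the free process with $b=0$.
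\end{rem}

\section{Applications}\label{sec:app}

\subsection{Constrained population size}\label{sec:minmax}

The $N_{min}$--$N_{max}$ model of \cite{CHV} is the standard rule in which $p^i$ and $q^i$ are the indicators that the size equals $N_{min}$ and $N_{max}$ respectively. Here $N_{min}\le N\le N_{max}$ and $N_{min}\ne1$.

\begin{prop}\label{prop:minmax}
Assume \eqref{M2}. Then \eqref{W} holds in the following cases.
\begin{enumerate}
\item[(a)] The probabilities $p^i=p$ and $q^i=q$ are constants in $\{0,1\}$. Then $a=pK$ and $h=q\Lambda$. This includes the Moran model $N_{min}=N_{max}$.
\item[(b)] The rule is $N_{min}$--$N_{max}$, with $\log(N_{min}/N)\to\ell_-$ and $\log(N_{max}/N)\to\ell_+$, where $-\infty\le\ell_-<\ell_+\le\infty$. Then $(a,h)$ is the unique pair of continuous nondecreasing functions, null at $0$, such that $x_t=\log\mu_t(\one)+a_t-h_t$ stays in $[\ell_-,\ell_+]$, $a$ increases only when $x=\ell_-$, and $h$ increases only when $x=\ell_+$.
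\end{enumerate}
\end{prop}

\begin{proof}
We use the products $P$ and $D$ defined before \eqref{PD}. By \eqref{lln}, $\log P\to\Lambda$ and $-\log D\to K$ uniformly, in probability. In case (a), $\Pi^A$ is $1$ or $D$, and $\Pi^B$ is $1$ or $P$.

In case (b), pass to a subsequence along which the convergence is almost sure. The increments of $\log\Pi^B$ and $-\log\Pi^A$ are dominated by those of $\log P$ and $-\log D$. These two functions are therefore relatively compact for uniform convergence, with continuous limits. Since
\[
\log(N_t/N)=\log(P_tD_t)-\log\Pi^A_t-\log\Pi^B_t,
\]
every limit point solves the stated reflection problem. Two solutions satisfy $\mathrm d(x-x')^2\le0$, so $x$ is unique. It determines $a$ and $h$ because $\ell_-<\ell_+$.
\end{proof}

\subsection{A branching birth and death process}

The conjecture of \cite{CHV} came from simulations of the following model on $\{1,\dots,M\}$, with $M\le\infty$. A particle at $x$ moves up by one at rate $x^2/(x+1)$ and down by one at rate $x^3/(x+1)$, and moves out of the state space are suppressed. The branching rate is $b(x)=x$ and there is no killing.

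\begin{prop}
For every $M\le\infty$, every rule and all initial positions $x_1,\dots,x_N$, formula \eqref{m21} holds and, with a universal constant $C$,
\[
\|\eta^N_T(f)-\eta_T(f)\|_2\le Ce^{6T}\Big(\frac1N\sum_ix_i^2\Big)\frac{\|f\|_\infty}{\sqrt N}.
\]
\end{prop}

\begin{proof}
For a free configuration $(y_i)$, let $S=\sum y_i$ and $W=S^2+\sum y_i^2$. A particle at $1<y<M$ contributes
\[
2S\,\frac{2y^2}{y+1}+(y^2+y^3)+\frac{-y^4+4y^3+y^2}{y+1}\le4Sy+6y^2
\]
to the drift of $W$. The contribution is at most $3S+4$ at $y=1$, and suppressing the upward move at $M$ only lowers it. So the drift is at most $6W$. Since $W$ has finite sublevel sets, Dynkin's formula shows that the free process does not explode and that $\Eo_{0,x}\xi^2=\Eo_{0,x}(N^\circ_T)^2\le2x^2e^{6T}$. As there is no killing, $\uZ_T=N$ and $e^{\Lambda_T}=Z_T/N\le(N^{-1}\Eo_{\gamma_0}\xi^2)^{1/2}$. Now apply Theorem~\ref{thm:main}.
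\end{proof}

\subsection{Two counterexamples}

The first example shows that \eqref{M1} cannot be dropped.

\begin{prop}
There are a model with $\sup_{t,x}Q_t\one(x)\le2$ and a standard rule under which the system never explodes, such that the following holds for all large $T$. Formula \eqref{m21} fails for some initial configuration, and for some initial configurations and some bounded $f$ the error does not tend to $0$ as $N\to\infty$.
\end{prop}

\begin{proof}
Let $E=\{0,1,2,\dots\}$. A particle at $0$ never moves, branches or dies. From $x\ge1$, the process $X$ jumps to $x+1$ at rate $4^{x+1}$, and $\tau_\partial$ is its explosion time. For $x\ge1$ put $b(x)=3\cdot4^x$ and $\kappa(x)=4^x$. Assumption~1 holds.

For $x\ge1$ we have $Q_t\one_{\{x+j\}}(x)=2^j\mathbf P_x(\tilde X_t=x+j)$, where $\tilde X$ jumps from $y$ to $y+1$ at rate $2\cdot4^y$. The first holding time of $\tilde X$ has density at most $2\cdot4^x$, and its mean holding time at $x+j$ is $(2\cdot4^{x+j})^{-1}$. The last probability is thus at most $4^{-j}$. Hence $Q_t\one\le2$, and $\varepsilon_T:=Q_T\one(1)\to0$ by dominated convergence.

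Let $p^i=0$. Let $q^i=1/3$ while some particle is at $0$, and $q^i=1$ otherwise. Since $\int_0^{\tau_\partial}\kappa(X_s)\dd s=\infty$ from every $x\ge1$, no particle reaches $\partial$. Each event is therefore a birth with probability $3/4$ and a death otherwise, independently of its time. While particles remain at $0$, the $n$th event removes one of them with probability at least $1/(4(N+n))$, which is not summable. Once none is left, the size cannot increase, and it decreases with probability $1/4$ at each event. So the total number of events is a.s.\ finite.

Start with half of the particles at $0$ and half at $1$. An event in a population of size $n\ge2$ multiplies $\eta^N_t(\{0\})$, in conditional mean, by $\frac34\frac n{n+1}+\frac14\frac n{n-1}\le1$. Thus $\E\eta^N_T(\{0\})\le1/2$ for all even $N$, whereas $\eta_T(\{0\})=1/(1+\varepsilon_T)$.

Now start with one particle at $0$ and one at $1$, so that $\gamma_T(\{0\})=1$. We use a spine change of measure in the manner of \cite{LPP}. Weighting the first $n$ events by the value of $\gamma^N(\{0\})$ after them gives the law $\tilde\PP$ under which selections choose uniformly among the particles not at $0$. Summing over the number of events before $T$ gives $\E\gamma^N_T(\{0\})=\tilde\PP(\tau_\infty>T)$. Under $\tilde\PP$, the number of particles not at $0$ goes up with probability $1/2$ and down with probability $1/4$ at each event, so it reaches zero with probability $1/2$. These particles also form a subpopulation of a free family, whose mean size at time $T$ is $\varepsilon_T$. Hence $\E\gamma^N_T(\{0\})\le1/2+\varepsilon_T$.
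\end{proof}

The second example shows that \eqref{M2} does not give the rate $N^{-1/2}$ in $L^2$. The condition $\xi\in L^2$ is thus sharp on the scale of moments, although we do not claim that it is necessary in each individual model.

\begin{prop}
There are a model satisfying \eqref{M2}, with $\Eo_\mu\xi^r<\infty$ for all $r<2$, and a standard rule such that $\limsup_NN\|\eta^N_T(\one)-1\|_2^2=\infty$.
\end{prop}

\begin{proof}
Take $T=1$, and let the state consist of the time and a constant type. Under $\mu$, the type is $k\ge1$ with probability $k4^{-k}$, and $0$ otherwise. Type $0$ has null rates. The rates of type $k\ge1$ vanish outside $[2^{-k},2^{1-k})$, which is cut into three phases with constant rates. In the first, $\kappa=0$ and $\int b=\log2^k$. In the second, $b=\kappa$ and $\int b=3\log2^k$. In the third, $b=0$ and $\int\kappa=\log2^k$.

By \eqref{m2}, a free family of type $k$ has $\Eo(N^\circ_t)^2\le C4^k$ for all $t$, and $\Eo(N^\circ_1)^2\le C$. As $\beta$ has compensator $\int bN^\circ\dd t$, we also get $\Eo\xi^2\le Ck^24^k$. The moment claims follow.

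Let $p^i=0$, and let $q^i=1$ during second phases and $q^i=0$ otherwise. Take $N=2^k$. With probability $(1+o(1))k/N$, exactly one particle has type $k$ and none has a higher type. After its first phase, its family has a geometric size with mean $N$, which lies in $[7N,8N]$ with probability bounded below.

During the second phase, let $I_t$ be the number of particles outside this family. They neither branch nor die, and $\frac12\frac n{(n+1)(n+2)}+\frac12\frac1{n+1}=\frac1{n+2}$. So $I_t/(N_t+2)$ is a martingale, which starts below $1/8$. With probability at least $1/2$ it stays below $1/4$. As long as it does, $I_t\le N_t/2$, so $N_t\exp(\frac12\int\kappa)$ is a supermartingale. The system therefore dies out during this phase with conditional probability at least $1/2-9N\cdot N^{-3/2}$. Hence $\PP(N_1=0)\ge ck/N$ for large $k$, with $c>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

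The proof has five steps. The first two give \eqref{m21}. In Step~3 we cap the weights and compare the capped system with the free process. Step~4 shows that the cap is rarely reached, and Step~5 concludes.

Write $\Lambda=\Lambda_T$ and $z=\uZ_T\le N$. Define
\[
\psi(y)=\begin{cases}y^2,&|y|\le z,\\2z|y|-z^2,&|y|>z,\end{cases}\qquad\qquad\varphi(y)=y(y\wedge N)\quad(y\ge0).
\]
The function $\psi$ is convex. The function $\varphi$ is superadditive, and $\varphi(cy)\le c^2\varphi(y)$ for $c\ge1$. The next lemma is proved at the end of the section. Its first part is an inequality of von Bahr--Esseen type \cite{vBE}.

\begin{lem}\label{lem}
\begin{enumerate}
\item[(a)] For all real $x,y$, we have $\psi(x+y)\le\psi(x)+\psi'(x)y+2\psi(y)$.
\item[(b)] For $\pi,y\ge0$, we have $\psi(\pi y)\le\pi(\pi+2z/N)\varphi(y)$.
\item[(c)] Let $\chi$ be convex and $c\ge0$. Let $S,W,W'$ be independent and integrable, with $W,W'\ge0$ identically distributed. Then
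$\E\chi(S+c/2+W)\le\frac12\E\chi(S)+\frac12\E\chi(S+c+W+W')$.
\end{enumerate}
\end{lem}

\step{Step 1. The embedded chain.}
Let the clock of each particle ring at the full rate $(b+\kappa)(X^i)$. Declare a ring to be a birth, a death or a \emph{void} event with probabilities proportional to $b^i$, $\kappa^i$ and $2(b(X^i)-b^i)$. By \eqref{balance}, these add up to the full rate, so this thinning produces the BBMMI. If a void event were resolved by a fair coin into a birth or a death of the particle concerned, we would obtain one step of the free process.

Fix a horizon $t\le T$. Let $\tau_n$ be the minimum of $t$ and the time of the $n$th event, void events included. A subscript $n$ refers to time $\tau_n$, and $\cF_n$ is the past up to that time. Let $I_n$ be the event that step $n$ includes an \emph{intervention}, meaning a selection or a resampling. Let $\cG_n$ contain all the information in $\cF_n$ except the uniform choice made at step $n$.

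On $I_n$, let $x_1,\dots,x_k$ be the positions among which that choice is made, so that $k=N_n\pm1$. For both kinds of intervention, $Z^N_n=k\Pi_{n-1}$ and
\begin{equation}\label{int}
\E[\gamma^N_n(g)\mid\cG_n]=\Pi_{n-1}\sum_jg(x_j)=\frac{Z^N_n}k\sum_jg(x_j),\qquad g\ge0 .
\end{equation}
In particular, whatever the rule, $Z^N$ increases by $\Pi_{n-1}$ at a birth and decreases by $\Pi_{n-1}$ at a death. Let $P$ be the running product of $1+1/N_{n-1}$ over births, and $D$ that of $1-1/N_{n-1}$ over deaths. Then
\begin{equation}\label{PD}
Z^N=NPD,\qquad1\le\Pi^B\le P,\qquad D\le\Pi^A\le1 .
\end{equation}
Let $\cB$ start from $0$ and increase by $\Pi_{n-1}$ at a birth and by $\Pi_{n-1}/2$ at a void event.

Call $g:[0,t]\times E\to[0,\infty]$ \emph{superharmonic} if the following holds for the free process started at any time $s$ from any finite configuration: the mean of $m^\circ_\tau(g_\tau)$ is at most $m^\circ_s(g_s)$, where $\tau$ is the minimum of the first event time and any fixed time in $[s,t]$. Neither the fair coin nor, by \eqref{int}, an intervention changes the conditional mean of the weighted measure. Hence $\gamma^N_n(g_{\tau_n})$ is then a supermartingale. This remains true if finitely many deterministic times are inserted among the $\tau_n$. Subharmonic functions are defined by the reverse inequality and give submartingales.

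Given bounded measurable $f:E\to[0,\infty)$ and $\rho:[0,t]\to[0,\infty)$, associate with a free family started at time $s$ the variable
\begin{equation}\label{F}
F=m^\circ_t(f)+\int_s^t\rho\dd\beta .
\end{equation}
It is the sum of $\int_s^\tau\rho\dd\beta$ and of the corresponding variables of the subfamilies at time $\tau$. So $(s,x)\mapsto\Eo_{s,x}\chi(F)$ is superharmonic for every superadditive $\chi\ge0$. It is subharmonic if $\rho=0$ and $\chi(y)=y\wedge R$. For the same reason,
\begin{equation}\label{mart}
\int_0^{\tau_n}\rho\dd\cB+\gamma^N_n\big(\Eo_{\tau_n,\cdot}F\big)\quad\text{is a martingale with mean }\Eo_{\gamma_0}F<\infty .
\end{equation}

\step{Step 2. The many-to-one formula.}
Take $t=T$. By \eqref{mart} with $f=0$ and $\rho=1$, the limit $\cB_\infty$ of $\cB_n$ is integrable. Both $\sup_nZ^N_n$ and the sum of $\Pi_{n-1}$ over deaths are at most $N+\cB_\infty$. Hence the sum of $\Pi_{n-1}$ over all events before $T$ is finite, and $Z^N_n$ converges.

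Suppose that there are infinitely many such events. Since $\Pi_n\ge Z^N_n/(N+n)$, we must have $Z^N_n\to0$. Also $\Pi_n\to0$, so infinitely many of the events involve resampling, and $\tau_\infty\le T$. In all cases, therefore, $\gamma^N_n(g_{\tau_n})\to\gamma^N_T(g_T)$ a.s.\ and in $L^1$ for every bounded $g$.

Let $f\ge0$, and apply this to the subharmonic function $g_s(x)=\Eo_{s,x}[m^\circ_T(f)\wedge R]$. We get $\E\gamma^N_T(f)\ge\Eo_{\gamma_0}[m^\circ_T(f)\wedge R]$, which tends to $\gamma_T(f)$ as $R\to\infty$. The reverse inequality follows from \eqref{mart} and Fatou's lemma. This proves \eqref{m21}. By monotone convergence, it holds for all measurable $f\ge0$.

\step{Step 3. Comparison with the free process.}
Set
\[
\bar P=e^{\Lambda+2},\qquad\uD=z/(2N\bar P).
\]
The \emph{capped system} follows the given rule, except that it makes no intervention at a step $n$ with $P_n>\bar P$ or $D_n<\uD$. It is again a BBMMI, and we couple it with the original system up to the first such step. From now on, all notation refers to the capped system unless we say otherwise. It satisfies $\Pi^A\ge\uD$ and $\Pi^B\le\bar P$. By Step~2, it has finitely many events before $T$.

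For $F$ as in \eqref{F}, put
\[
Y=\gamma^N_t(f)+\int_0^t\rho\dd\cB-\Eo_{\gamma_0}F .
\]
We claim that
\begin{equation}\label{comp}
\E\psi(Y)\le30\bar P\,\Eo_{\gamma_0}\varphi(F).
\end{equation}

Attach conditionally independent free families to the particles alive at step $n$, with variables $F_i$, and define
\[
Y_n=\int_0^{\tau_n}\rho\dd\cB+\Pi_n\sum_iF_i-\Eo_{\gamma_0}F .
\]
This is the value that $Y$ would take if the system became free after step $n$. It equals $Y$ once $\tau_n=t$. Let $Y_n^-$ be defined in the same way just before the intervention at step $n$, with $Y_n^-=Y_n$ off $I_n$.

For a standard rule, $Y_n^-$ and $Y_{n-1}$ have the same law given $\cF_{n-1}$. In general they differ only by the fair coin at a void event. Lemma~\ref{lem}(c), with $c=\Pi_{n-1}\rho(\tau_n)$ and $W=\Pi_{n-1}F_i$, then gives $Y_n^-\le_{\rm cx}Y_{n-1}$, where $\le_{\rm cx}$ denotes the convex order.

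On $I_n$, let $F_1,\dots,F_k$ be attached to $x_1,\dots,x_k$, and let a bar denote an average over these $k$ indices. Let $J$ be the chosen index, and let $F'_J$ be attached to the duplicate in a resampling. Since $\Pi_n=k\Pi_{n-1}/(k-1)$ at a selection and $\Pi_n=k\Pi_{n-1}/(k+1)$ at a resampling,
\begin{equation}\label{Gamma}
Y_n=Y_n^-+\Pi_n\Gamma,\qquad\Gamma=\begin{cases}\bar F-F_J&\text{at a selection},\\F'_J-\bar F&\text{at a resampling}.\end{cases}
\end{equation}
Write $Y_n=Y'_n+\Delta_n$, where $\Delta_n=0$ off $I_n$, $\Delta_n=\Pi_n\Gamma$ at a selection, and $\Delta_n=\Pi_n(F'_J-\E[\bar F\mid\cG_n])$ at a resampling. In the last case
\[
Y'_n=\tfrac k{k+1}Y_n^-+\tfrac1{k+1}\E[Y_n^-\mid\cG_n],
\]
and in the other two $Y'_n=Y^-_n$. By Jensen's inequality, and since $|x-y|\le x\vee y$ for $x,y\ge0$, we obtain
\begin{equation}\label{repl}
Y'_n\le_{\rm cx}Y_{n-1},\qquad\E[\Delta_n\mid Y'_n]=0,\qquad\E\chi(\Delta_n)\le2\,\E\big[\one_{I_n}\overline{\chi(\Pi_nF)}\big]
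\end{equation}
for every even convex $\chi$ with $\chi(0)=0$. Similarly, $Y_0$ is a sum of $N$ independent centred variables $F_i-\E F_i$, and $\E\chi(F_i-\E F_i)\le2\E\chi(F_i)$.

Let $g_s(x)=\Eo_{s,x}\varphi(F)$ and $G_n=\gamma^N_n(g_{\tau_n})$. This is a supermartingale with $\E G_0=\Eo_{\gamma_0}\varphi(F)$. Lemma~\ref{lem}(a,b), \eqref{repl} and \eqref{int} give $\E\psi(Y_0)\le12\,\E G_0$ and
\[
\E\psi(Y_n)\le\E\psi(Y_{n-1})+4\,\E[c_nG_n],\qquad c_n=\one_{I_n}\frac{\Pi_n+2z/N}{N_n}.
\]
At a selection, $c_n\le4(\Pi^B_n-\Pi^B_{n-1})$. At a resampling,
\[
c_n\le\bar P(\Pi^A_{n-1}-\Pi^A_n)+(2z/N)\log(\Pi^A_{n-1}/\Pi^A_n).
\]
Hence $\sum_nc_n\le5\bar P+4\bar P\uD\log(1/\uD)\le7\bar P$. It follows that
\[
\sum_{j\le n}c_jG_j+\Big(7\bar P-\sum_{j\le n}c_j\Big)G_n
\]
is a supermartingale, since its $n$th increment is $(7\bar P-\sum_{j<n}c_j)(G_n-G_{n-1})$. Thus $\sum_n\E[c_nG_n]\le7\bar P\,\E G_0$. As $12+28\bar P\le30\bar P$, Fatou's lemma gives \eqref{comp}.

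\step{Step 4. The cap is rarely reached.}
Let $\delta=1/(8(1+\Lambda))$ and $H_s=\Lambda_s+K_s$. Choose $0=t_0<\dots<t_l=T$ so that $H_{t_j}-H_{t_{j-1}}$ equals $\delta$ for $j<l$ and is at most $\delta$ for $j=l$. Then $e^{-\delta}\le Z_s/Z_{t_j}\le e^\delta$ on $[t_{j-1},t_j]$. Consider the variables
\[
U_j=\frac{Z^N_{t_j}}{Z_{t_j}},\qquad W_j=\frac{\cB_{t_j}-\cB_{t_{j-1}}}{Z_{t_j}}\quad(1\le j\le l),\qquad W=\sum_jW_j .
\]
Each is the sum of a constant, which we call its centre, and a variable $Y/z$ with $Y$ as in Step~3. By \eqref{m1}, the centre is $1$ for $U_j$, at most $2\delta$ for $W_j$, and at most $e^\delta\Lambda$ for $W$. Let $\cE$ be the event that all these variables are within $\delta$ of their centres.

On $\cE$, for $s\in[t_{j-1},t_j]$, we have $Z^N_s\ge(U_j-W_j)Z_{t_j}\ge(1-4\delta)Z_{t_j}$. Therefore
\[
\log P_T\le\sum_{\text{births}}\frac{\Pi_{n-1}}{Z^N_{n-1}}\le\frac W{1-4\delta}\le(1+8\delta)\big(\Lambda+\tfrac14\big)\le\Lambda+2,
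\]
and $D_T=Z^N_T/(NP_T)\ge\uD$. Since $P$ and $D$ are monotone, \emph{the capped and original systems coincide up to time $T$ on $\cE$.}

The free variables $F$ that correspond to these $2l+1$ variables $Y$ add up to
\[
\Sigma=z\sum_j\frac{N^\circ_{t_j}+2(\beta_{t_j}-\beta_{t_{j-1}})}{Z_{t_j}} .
\]
Regard a birth as the creation of one new individual. Consider an individual that dies at time $d$, with $d=T$ if it survives. Its birth contributes at most $3z/\uZ_d$ to $\Sigma$. Since $\mathrm dH/Z=\mathrm d(1/Z)+2\,\mathrm d\Lambda/Z$, its presence at the times $t_j$ contributes at most
\[
\sum_{j\ge1:\,t_j\le d}\frac z{Z_{t_j}}\le\frac z{\uZ_d}+\frac{2z}\delta\int_0^d\frac{\mathrm dH_s}{Z_s}\le\Big(1+\frac{2(1+2\Lambda)}\delta\Big)\frac z{\uZ_d}.
\]
Hence $\Sigma\le36(1+\Lambda)^2\zeta\le\delta^{-2}\zeta$. Markov's inequality, \eqref{comp} and the superadditivity of $\varphi$ now give
\begin{equation}\label{bad}
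\PP(\cE^c)\le\frac{30\bar P}{\delta^2z^2}\,\Eo_{\gamma_0}\varphi(\Sigma)\le\frac{30\bar P}{\delta^6z^2}\,\Eo_{\gamma_0}\varphi(\zeta).
\end{equation}

\step{Step 5. Conclusion.}
By linearity we may assume that $0\le f\le1$. Let $Y^f=\gamma^N_T(f)-\gamma_T(f)$. On $\cE$ we have $\eta^N_T(f)-\eta_T(f)=(Y^f-\eta^N_T(f)Y^{\one})/Z_T$. The error of the original system therefore satisfies
\begin{equation}\label{err}
|\eta^N_T(f)-\eta_T(f)|^2\le\one_{\cE^c}+2z^{-2}\big(\psi(Y^f)+\psi(Y^{\one})\big).
\end{equation}
For both $Y^f$ and $Y^{\one}$ we have $F\le N^\circ_T\le\zeta$. So \eqref{comp} and \eqref{bad} yield \eqref{new}. \qed

\begin{proof}[Proof of Lemma~\ref{lem}]
For (a), integrate the inequality $|\psi'(x+y)-\psi'(x)|\le(2|y|)\wedge(4z)\le2\psi'(|y|)$. For (b), use $\psi(\pi y)\le\pi^2y^2$ when $y\le N$, and $\psi(\pi y)\le2z\pi y$ otherwise. For (c), the left side is at most $\frac12\E[\chi(S+c+W)+\chi(S+W')]$. It remains to note that $\chi(s+x)+\chi(s+y)\le\chi(s)+\chi(s+x+y)$ for $x,y\ge0$.
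\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:p2}

In Steps 1--3 we assume \eqref{M2} and work with the capped system. It coincides with the original one with probability tending to $1$, by \eqref{bad}. The quantities $\Lambda$, $K$, $\bar P$, $\uD$, $z/N$ and the grid $(t_j)$ do not depend on $N$. Constants $C$ may depend on the model and on $T$, but not on $N$, $n$ or the rule.

\step{Step 1. Moments.}
By \eqref{PD}, $ND\le N_t\le NP$. So on $I_n$ the size has stayed in $[N\uD,N\bar P]$ up to step $n$, and so has $Z^N$. Each of the first $n$ events has then increased $\log(P/D)$ by at least $1/(2N\bar P)$. Hence there is an integer $L$ such that $I_n$ is empty for $n>LN$. By \eqref{int}, for every superadditive $\chi\ge0$,
\begin{equation}\label{avg}
\E\big[\one_{I_n}\overline{\chi(F)}\big]\le C\,\Eo_\mu\chi(F).
\end{equation}

Rio's inequality \cite[Proposition 2.1]{R} states that $\|U+V\|_r^2\le\|U\|_r^2+(r-1)\|V\|_r^2$ when $r\ge2$, $U,V\in L^r$ and $\E[V\mid U]=0$. We apply it to the $N$ summands of $Y_0$ and then to \eqref{repl}. With \eqref{avg}, this gives
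\begin{equation}\label{Lr}
\|Y\|_r\le\sup_n\|Y_n\|_r\le C\sqrt{rN}\,(\Eo_\mu F^r)^{1/r}.
\end{equation}
With $r=2$, $F\le N^\circ_T$ and \eqref{err}, this proves the tightness in (i). All the variables that define $\cE$ have $F\le C\xi$. If $\xi\in L^r$, we therefore get $\PP(\cE^c)=O(N^{-r/2})$, and the first claim of (iii) follows from \eqref{err}.

Next, let $F\in L^2$ and $R\ge1$, and put $\chi(y)=((|y|-2R\sqrt N)^+)^2$. Then
\[
\chi(x+y)\le\chi(x)+\chi'(x)y+\frac{x^2}{RN}+\big((2|y|-\sqrt R)^+\big)^2 .
\]
Indeed, the Taylor remainder is at most $y^2$, and it vanishes if $|y|\le\sqrt R$ and $|x|\le R\sqrt N$. Apply this to the same $(L+1)N$ increments. By \eqref{repl}, \eqref{avg} and \eqref{Lr},
\[
\E\chi(Y)\le CN\Big(R^{-1}\Eo_\mu F^2+\Eo_\mu\big((2\bar PF-\sqrt R)^+\big)^2\Big).
\]
So the variables $Y^2/N$ are uniformly integrable. If $\xi\in L^2$, it follows that $\PP(\cE^c)=o(1/N)$. By \eqref{err}, $N$ times the squared error is then uniformly integrable, and the second claim of (iii) will follow from (ii).

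\step{Step 2. Laws of large numbers.}
By \eqref{comp} and dominated convergence, $\psi(\E|Y|)\le\E\psi(Y)=o(N^2)$, so $Y/N\to0$ in $L^1$. In particular $Z^N_t/N\to\mu_t(\one)$ and $\cB_t/N\to\int_0^t\mu_s(b)\dd s$ for each $t$. The processes $\cB$ and $\cB-Z^N$ are nondecreasing and have continuous limits, so these convergences are uniform on $[0,T]$, in probability. The jumps of both processes are at most $\bar P$. Hence $\log P=(1+o(1))\int\mathrm d\cB/Z$ and $-\log D=(1+o(1))\int\mathrm d(\cB-Z^N)/Z$, and
\begin{equation}\label{lln}
\log P_t\to\Lambda_t,\qquad-\log D_t\to K_t\qquad\text{uniformly on }[0,T],\text{ in probability.}
\end{equation}

Now assume \eqref{W}. By domination of the increments, $a$ and $h$ are continuous, so the convergence in \eqref{W} is uniform too. Thus $N_t/N\to\mu_t(\one)/w_t$ uniformly. Each jump of $\log(P/D)$, $\log\Pi^B$ or $-\log\Pi^A$ has size $(1+o(1))/N_t$. Consequently the numbers of events, selections and resamplings up to time $t$, divided by $N$, converge uniformly in probability to
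\begin{equation}\label{count}
\nu(t):=\int_0^t\frac{\mu_s(\one)}{w_s}\dd H_s,\qquad\int_0^t\frac{\mu_s(\one)}{w_s}\dd h_s,\qquad\int_0^t\frac{\mu_s(\one)}{w_s}\dd a_s .
\end{equation}

We also need a law of large numbers at the intervention times. Take the horizon $T$, and let $g$ be superharmonic with $g_s(x)\le\Eo_{s,x}(N^\circ_T)^2$. We claim that
\begin{equation}\label{atevents}
\frac1N\sum_{n\le LN}\E\Big[\one_{I_n}\Big|\frac1k\sum_jg_{\tau_n}(x_j)-\eta_{\tau_n}(g_{\tau_n})\Big|\Big]\longrightarrow0 .
\end{equation}
Put $G^N(s)=\gamma^N_s(g_s)/N$ and $G(s)=\mu_s(g_s)$. The function $G$ is finite and nonincreasing. For fixed $s$, we have $G^N(s)\to G(s)$ in $L^1$: truncate $g_s$ and apply \eqref{m21} to the remainder. Moreover, $\one_{I_n}G^N(\tau_n)$ is at most $\bar PR^2$ plus a variable whose mean is at most
\[
\varepsilon(R):=\Eo_\mu[(N^\circ_T)^2;N^\circ_T>R],
\]
because $y^2\one_{y>R}$ is superadditive. These variables are therefore uniformly integrable in $n$ and $N$.

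Let $n=\lceil xN\rceil$. If $x>\nu(T)$, then $\PP(I_n)\to0$. For all but countably many $x\in(0,\nu(T))$, the time $\tau_n$ converges in probability to a continuity point $t\in(0,T)$ of $G$. In that case take $s<t<s'$. On $\{\tau_n\le s'\}$ we have $G^N(\tau_n)\ge\E[G^N(s')\mid\cF_n]$, and the right side tends to $G(s')$ in $L^1$. Letting $s'\downarrow t$ shows that $(G(t)-G^N(\tau_n))^+\to0$ in $L^1$. Also $\E[G^N(\tau_n);\tau_n\ge s]\le G(s)$. Letting $s\uparrow t$, we conclude that $G^N(\tau_n)\to G(t)$ in probability.

By \eqref{int} and uniform integrability, the $\lceil xN\rceil$th term of the sum in \eqref{atevents} tends to $0$ for almost every $x$. The terms are bounded, so integrating over $x\in(0,L)$ proves the claim.

\step{Step 3. The characteristic function.}
We may assume that $\eta_T(f)=0$ and $|f|\le1$. Take $F=m^\circ_T(f)$, which is now signed. The identity \eqref{Gamma} still holds, and $\sup_n\|Y_n\|_2\le C\sqrt N$ by \eqref{Lr} applied to $f^+$ and $f^-$. We have $u_s(x)=\Eo_{s,x}F$, and we put $v_s(x)=\Eo_{s,x}F^2$. The function $v$ is superharmonic by \eqref{m2}, and $v-u^2$ is superharmonic by the law of total variance. We set both to $\infty$ where $\Eo_{s,x}(N^\circ_T)^2=\infty$; almost surely no particle is at such a point at any step. So \eqref{atevents} applies to both functions.

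Let $e_N(y)=|y|^3/(\sqrt N+|y|)$. This function is convex, and $e_N(2y)\le8e_N(y)$. Uniformly in $n$,
\begin{equation}\label{small}
\E\Big[\one_{I_n}\Big(\bar F^2+\overline{e_N(F)}+\big|\overline{F^2}-\bar v\big|\Big)\Big]\longrightarrow0 .
\end{equation}
For the first term, note that $Z^N_n\bar F=Y_n^-$ has the law of $Y_{n-1}$. For the other two, split according to whether $|F_j|\le R$. Conditional independence and \eqref{avg} bound their contribution by $C(R^3N^{-1/2}+\varepsilon(R))$ for every $R\ge1$.

Fix $\theta\in\mathbb R$, on which constants may now depend. Write $\E'=\E[\,\cdot\mid\cG_n]$, $\lambda=\theta\Pi_n/\sqrt N$ and $\Phi=e^{\ii\theta Y_n^-/\sqrt N}$. Write $A_n\approx B_n$ if $\sum_n\E[\one_{I_n}|A_n-B_n|]\to0$. We have
\[
|e^{\ii\lambda\Gamma}-1-\ii\lambda\Gamma+\lambda^2\Gamma^2/2|\le Ce_N(\Gamma)/N .
\]
The conditional mean of $\Gamma^2$ given $\cG_n$ and $F_1,\dots,F_k$ is $\overline{F^2}-\bar F^2$ at a selection and $\bar v-2\bar u\bar F+\bar F^2$ at a resampling. By \eqref{Gamma} and \eqref{small},
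\[
\E'e^{\ii\theta Y_n/\sqrt N}\approx(1-\lambda^2\bar v/2)\,\E'\Phi+\ii\lambda\,\E'[\Phi\Gamma].
\]
At a selection $\E'[\Phi\Gamma]=0$. At a resampling it equals $-k^{-1}\sum_j\E'[\Phi W_j]$, where $W_j=F_j-\E'F_j$.

For a centred square integrable variable $W$ and real $\alpha$,
\[
\big|\E[We^{\ii\alpha W}]-\ii\alpha\,\E[W^2]\,\E e^{\ii\alpha W}\big|\le2|\alpha|\,\E\big[W^2(2\wedge|\alpha W|)\big].
\]
This follows from $|e^{\ii x}-1-\ii x|\le|x|(2\wedge|x|)$, from $|e^{\ii x}-1|\le2\wedge|x|$, and from the positive correlation of $W^2$ and $2\wedge|\alpha W|$. We apply it to each $W_j$ with $\alpha=\theta\Pi_{n-1}/\sqrt N=\lambda(1+1/k)$. The right side is then at most $CN^{-1/2}\E'e_N(F_j)$. Since the $W_j$ are conditionally independent, at resamplings
\[
\ii\lambda\,\E'[\Phi\Gamma]\approx\lambda^2\,\overline{(v-u^2)}\;\E'\Phi .
\]
Using \eqref{atevents}, we obtain
\[
\E'e^{\ii\theta Y_n/\sqrt N}\approx e^{-\theta^2d_n/2}\,\E'\Phi,\qquad
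d_n=\frac{\Pi_n^2}N\times\begin{cases}\eta_{\tau_n}(v_{\tau_n})&\text{at a selection},\\ \eta_{\tau_n}(2u_{\tau_n}^2-v_{\tau_n})&\text{at a resampling},\\0&\text{off }I_n.\end{cases}
\]

We have $|d_n|\le C/N$, so the sums $V_n=d_1+\dots+d_n$ are uniformly bounded. Recall that $Y_n^-$ and $Y_{n-1}$ have the same law given $\cF_{n-1}$. Telescoping therefore gives
\[
\E\,e^{\ii\theta Y/\sqrt N+\theta^2V_\infty/2}-\E\,e^{\ii\theta Y_0/\sqrt N}\longrightarrow0 .
\]
The second term tends to $e^{-\theta^2\mu(v_0)/2}$ by the classical central limit theorem. The functions $\eta_s(v_s)$ and $\eta_s(u_s^2)$ are bounded and have at most countably many discontinuities, and the limits in \eqref{count} are continuous. So $V_\infty$ converges in probability to
\[
V=\int_0^Tw_s\mu_s(v_s)\dd h_s+\int_0^Tw_s\mu_s(2u_s^2-v_s)\dd a_s
=\int_0^T\mu_s(v_s)\dd w_s+2\int_0^Tw_s\mu_s(u_s^2)\dd a_s .
\]
Thus $Y/\sqrt N$ converges in law to $\mathcal N(0,\mu(v_0)+V)$. By \eqref{m2},
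\[
\mu_s(v_s)=\mu_T(f^2)+2\int_s^T\mu_r(bu_r^2)\dd r .
\]
An integration by parts shows that $\mu(v_0)+V$ is the right side of \eqref{var}. Since $\eta^N_T(f)=Y/Z^N_T$ on $\cE$ and $Z^N_T/N\to\mu_T(\one)$, this proves (ii) and completes the proof of (iii).

\step{Step 4. Necessity of \eqref{M2}.}
Assume the tightness in (i). Taking $f=\one$, we see that under every sequence of rules the system is nonempty at time $T$ with probability tending to $1$. For the free rule, this forces $\xi<\infty$ a.s.

Next let $f$ be the sign, and take a rule that ignores the signs. The error is $\sum_i\epsilon_i\pi_i$, where $\epsilon_i$ is the sign of the $i$th initial particle and $\pi_i$ is the fraction of the final population that descends from it. Given $(\pi_i)$, the squared error is at least $\frac12\sum\pi_i^2$ with probability at least $1/12$, by the Paley--Zygmund inequality. Hence
\begin{equation}\label{tight}
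N\sum_i\pi_i^2\quad\text{is tight.}
\end{equation}
For the free rule, \eqref{tight} and the strong law of large numbers give $\Eo_\mu(N^\circ_T)^2<\infty$.

Suppose finally that $\Eo_\mu\xi=\infty$, and take $p^i=0$ and $q^i=1$. We realise this system by drawing $N$ free families and then pruning them with independent uniform choices. Fix $A>1$, and for the moment stop pruning once $\Pi>A$, so that $\Pi\le2A$. Condition on the families.

For a point $x$ of this forest, let $M^x$ be $\Pi$ times the indicator that the line of descent leading to $x$ is uncut, frozen just before the time of $x$. A selection among $k$ particles spares a given line with probability $(k-1)/k$ and multiplies $\Pi$ by $k/(k-1)$. So $M^x$ is a martingale with mean one. If $x$ and $x'$ lie in different families, then $M^xM^{x'}$ is a supermartingale, because $\frac{k-2}k(\frac k{k-1})^2\le1$.

Let $S$ be the sum of $M^x_T$ over the branch points $x$ of the families with $\xi\le R$. Its conditional mean is the number of these points, and its conditional variance is at most $2ANR^2$. Thus $S/N\to\Eo_\mu[\beta_T;\xi\le R]$ in probability, and this limit exceeds $A$ for large $R$. On $\{\Pi_T\le A\}$, however, every birth in the system triggers a selection, so
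\[
S\le\sum_{\text{births}}\Pi_{n-1}=\sum_nN_n(\Pi_n-\Pi_{n-1})\le NA .
\]
Hence $\PP(\Pi_T\le A)\to0$.

On $\{\Pi_T>A\}$, a free particle $x$ alive at time $T$ can belong to the fully pruned system only if $M^x_T>A$. This has conditional probability at most $1/A$. Since $N_T\le N$, the fully pruned system satisfies $\limsup\E N_T/N\le\mu_T(\one)/A$. As $A$ is arbitrary, $N_T/N\to0$ in probability. But $N\sum\pi_i^2\ge N/N_T$ when $N_T\ge1$, which contradicts \eqref{tight}. So $\Eo_\mu\xi<\infty$, and \eqref{M2} holds. \qed

\end{document}
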